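\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{Large Bose-Einstein condensates of $^{86}$Sr from a thin evaporating layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an evaporation sequence for $^{86}$Sr in a thin, shrinking box. In a kinetic model that includes three-body loss and the reabsorption of escaping atoms, it condenses at least 4.5\% of the atoms, or 2.1\% with doubled three-body loss and added heating. For the sample that gave the first $^{86}$Sr condensate of $5\times10^3$ atoms, this means $1.1\times10^5$ or $5\times10^4$ atoms, compared with the present record of $2.5\times10^4$. The number grows in proportion to the trap area. We show that recombination heating forbids faster growth in a uniform gas, up to a logarithm. These results are predictions, not measurements.
\end{abstract}

\maketitle

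Among the two-electron atoms that have been cooled to degeneracy, $^{86}$Sr stands out for its strong interactions. Its scattering length $a=810.6\,a_0$ stems from a halo dimer bound by only 83\,kHz, which makes the isotope attractive for Efimov physics and molecular metrology \cite{Aman,Iritani}. Its Bose-Einstein condensates (BECs), however, have remained small. Stellmer \emph{et al.} obtained the first one, with $5\times10^3$ atoms, from a trapped sample of $2.5\times10^6$ atoms \cite{S10}. A faster ramp later gave $2.5\times10^4$ atoms \cite{S13}, the largest number we have found reported. The same apparatus condensed $10^7$ atoms of $^{84}$Sr.

The obstacle is three-body recombination. In a cold thermal gas of density $n$ and atomic mass $m$, universal theory gives an event rate per volume of $C\hbar a^4n^3/m$ with $C\le67.1$ \cite{BH}. Reference~\cite{S10} countered this loss with a low density and a large trap volume. The kinetic theory of evaporation \cite{LRW} has often been used to optimize ramps against inelastic loss \cite{Sackett,Yamashita,Olson}, usually on the assumption that every sufficiently energetic atom leaves. For $^{86}$Sr three further effects matter. Escape in the vertical direction selects a single velocity component, which slows evaporation \cite{Surkov,Mandonnet}. Escaping atoms can collide on their way out, which has been described by an empirical factor \cite{Comparat}. Finally, the recombination products heat the cloud \cite{Weber} and start avalanches of secondary collisions \cite{Schuster,Langmack}.

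Here we show that the size of a $^{86}$Sr BEC can be raised beyond the present record by increasing the area of the trap. We calculate the evaporation rate of a flat layer with reabsorption in closed form and give a sequence with a guaranteed yield. We then show that the atom number of a uniform gas at the transition is limited by its surface, not by its volume. Both results are derived within the model stated below. We report no experiment or simulation, and the measured record of Ref.~\cite{S13} stands.

We consider a flat-bottomed box \cite{Gaunt} of height $L$ and adjustable area $A$, in which gravity is compensated \cite{Shibata}. The ceiling and side walls reflect specularly. The floor is a barrier of height $U=\eta k_BT=mv_U^2/2$, which an atom passes if $|v_z|>v_U$. As atoms are lost, the side walls move inward slowly to keep $n$ constant.

The trapped atoms are treated as a semiclassical ideal Bose gas in equilibrium, and the small population above the barrier is neglected in the thermodynamics. Let $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$ be the thermal wavelength, $\xi$ the fugacity and $x$ the condensate fraction, so that $x=0$ or $\xi=1$. Then $n\lambda^3(1-x)=\mathrm{Li}_{3/2}(\xi)$. The enthalpy $hk_BT$ and the entropy $sk_B$ per atom are given by
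\begin{equation}
h=\frac{5\,\mathrm{Li}_{5/2}(\xi)}{2n\lambda^3},\qquad s=h-\ln\xi ,
\end{equation}
and the mean energy is $\frac35hk_BT$. Elastic scattering is isotropic, with cross section
\begin{equation}
\sigma=\frac{8\pi a^2}{1+5k_BTma^2/\hbar^2}.
\end{equation}
This is the $s$-wave value at the collision energy $5k_BT$, which is typical of the collisions that cause evaporation.

Background collisions and recombination remove atoms at the rate
\begin{equation}
\Gamma=\Gamma_1+K_3n^2G,\qquad G=1-\tfrac32x^2+\tfrac23x^3,
\end{equation}
where $G$ accounts for the reduced three-body correlations of a BEC. We use the measured lifetime $1/\Gamma_1=120$\,s \cite{S13}. Thermal atoms recombine faster than condensed ones \cite{Dogra}, so the lost atoms carry at least the mean energy. We write $qk_BT$ for the heating power per atom and study two cases:
\begin{align*}
\text{(A)}\quad K_3&=5.1\times10^{-25}\,\mathrm{cm^6/s}, & q&=0;\\
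\text{(B)}\quad K_3&=1.0\times10^{-24}\,\mathrm{cm^6/s}, & q&=\tfrac13\eta K_3n^2G .
\end{align*}
Case A is the conventional loss model at the universal maximum, with three atoms lost per event. Case B uses the larger constant measured by Ferrari \emph{et al.} \cite{Ferrari}. At the maximal event rate it allows each event to remove six atoms and to leave behind the heat $2U$. This allowance for secondary collisions is an assumption. Our lower bounds hold for any smaller loss and heating.

We first calculate the evaporation rate. An atom of velocity $\mathbf v$ with $v_z>v_U$ hits a trapped atom of velocity $\mathbf v'$ at relative speed $v_r$. Afterwards the two vertical velocities are $(v_z+v_z'\pm v_r\cos\theta)/2$, with $\cos\theta$ uniform on $[-1,1]$. Since $v_z+v_z'>0$, both atoms end up trapped if
\[
v_r|\cos\theta|<2v_U-v_z-v_z' .
\]
The right side is smaller than $v_z-v_z'\le v_r$. The probability of this outcome is therefore $(2v_U-v_z-v_z')_+/v_r$, where $(\cdot)_+$ is the positive part. The relative speed cancels against the collision rate $n\sigma v_r$. Using $\langle v_z'\rangle=0$, we find the capture rate for either sign of $v_z$,
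\begin{equation}
\nu=n\sigma\big\langle(2v_U-|v_z|-v_z')_+\big\rangle\ge n\sigma(2v_U-|v_z|).
\label{nu}
\end{equation}
It does not depend on the horizontal velocity.

Detailed balance fixes the rate of the reverse process. The occupation $f$ of a state above the barrier, with energy $\epsilon k_BT$, thus obeys
\begin{equation}
v_z\,\partial_zf=\nu\,(\xi e^{-\epsilon}-f).
\label{transport}
\end{equation}
In this equation the model omits collisions that leave an atom above the barrier both before and after. It also omits bosonic stimulation, which would increase the emission. No atoms enter from below, and a trajectory from the floor to the ceiling and back takes the time $2L/|v_z|$. The outgoing occupation is therefore $\xi e^{-\epsilon}\mathcal A$, with the absorptivity $\mathcal A=1-e^{-2L\nu/|v_z|}$. This is Kirchhoff's law for the layer.

Let $(\eta+y)k_BT$ be the vertical energy of an escaping atom. Integrating the flux over the horizontal velocity gives the evaporation rate per trapped atom,
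\begin{equation}
d\Gamma_{\rm ev}=\frac{\hbar\xi}{mnL\lambda^4}\,e^{-\eta-y}\mathcal A(y)\,dy .
\label{spectrum}
\end{equation}
At each $y$ the mean horizontal energy is $k_BT$. Equation~(\ref{nu}) and the concavity of $1-e^{-t}$ imply
\begin{equation}
\mathcal A\ge(1-e^{-2n\sigma L})\,w(y),\quad w=2\sqrt{\frac{\eta}{\eta+y}}-1\le1 ,
\label{absorb}
\end{equation}
which holds trivially where $w<0$. We define the rate
\begin{equation}
P=\frac{\hbar\xi}{mnL\lambda^4}\,(1-e^{-2n\sigma L})
\end{equation}
and the moments $J_k=\int_0^\infty y^ke^{-\eta-y}w\,dy$. With $F=\sqrt{\pi\eta}\,e^\eta\,\mathrm{erfc}\sqrt\eta$, these are
\begin{equation}
J_0=e^{-\eta}(2F-1),\quad J_1=e^{-\eta}(2\eta-1)(1-F).
\end{equation}

The yield follows from the entropy balance. Slow motion of the walls creates no entropy. Removing an atom of energy $\epsilon k_BT$ lowers the total entropy $Ns$ by $\epsilon-\ln\xi$, and hence lowers $s$ by $(\epsilon-h)/N$. For any $\gamma\ge0$ we obtain
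\begin{align}
-\dot s+\gamma\frac{\dot N}{N}\ge{}&\int(\eta+y+1-h-\gamma)\,d\Gamma_{\rm ev}\nonumber\\
&-\Gamma\left(\gamma+\tfrac25h\right)-q .
\label{balance}
\end{align}
If $\gamma\le\eta+1-h$, the integrand is nonnegative and we may insert Eq.~(\ref{absorb}). The right side is then at least $R-\gamma(PJ_0+\Gamma)$, where
\begin{equation}
R=P\,[J_1+(\eta+1-h)J_0]-\tfrac25h\Gamma-q .
\end{equation}
Consequently, whenever
\begin{equation}
0<\gamma\le\min\left\{\eta+1-h,\ \frac{R}{PJ_0+\Gamma}\right\},
\label{criterion}
\end{equation}
a decrease $\Delta s$ of the entropy costs at most a factor $e^{\Delta s/\gamma}$ in atom number. Setting $\gamma=0$ in Eq.~(\ref{balance}) shows that it takes at most the time $\Delta s/R$. The quantity $\gamma$ extends the usual evaporation efficiency \cite{Sackett,Olson} through the phase transition.

We now specify the sequence. We take $n=1.25\times10^{11}$\,cm$^{-3}$ and $L=24\,\mu$m, so that the collisional thickness $n\sigma L$ stays below 0.14. The initial entropy is $s=7.0$. This is the value $4-\ln0.05$ of the harmonically trapped sample of Ref.~\cite{S10}, whose peak phase-space density was 0.05. The ramp consists of the eleven stages of Table~\ref{tab}, each at constant $\eta$, and ends at $x=3/4$.

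\begin{table}
\caption{\label{tab}The evaporation sequence. Stage $j$ leads from the state in row $j-1$ to that in row $j$. Rates $P$ are rounded down. We use $a=42.9$\,nm, $\hbar/m=739.2\,\mu$m$^2$/s and $\lambda^2T=35.48\,\mu$m$^2$\,nK. For $\eta=2,2.5,\dots,5$, the values of $10^3J_0$ are 92.77, 59.99, 38.05, 23.86, 14.85, 9.193, 5.670, and those of $10^3J_1$ are 63.85, 44.20, 29.34, 19.01, 12.13, 7.663, 4.804.}
\begin{ruledtabular}
\begin{tabular}{rcccccccccc}
 & & & & & $T$ & $P$ & \multicolumn{2}{c}{Case A} & \multicolumn{2}{c}{Case B}\\
$j$ & $-\ln\xi$ & $x$ & $s$ & $h$ & (nK) & (s$^{-1}$) & $\eta$ & $\gamma$ & $\eta$ & $\gamma$\\
\hline
0 & 4.5 & 0 & 7.000 & $<2.5$ & 178 & & & & & \\
1 & 3.5 & 0 & 5.987 & 2.487 & 90.8 & 10.46 & 5 & 3.19 & 4.5 & 2.67\\
2 & 2.5 & 0 & 4.963 & 2.463 & 46.0 & 7.74 & 4.5 & 2.94 & 4 & 2.43\\
3 & 1.5 & 0 & 3.892 & 2.392 & 22.8 & 5.31 & 4.5 & 2.65 & 4 & 2.13\\
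4 & 1 & 0 & 3.309 & 2.309 & 15.6 & 4.15 & 4 & 2.50 & 3.5 & 2.00\\
5 & 0.5 & 0 & 2.636 & 2.136 & 10.2 & 2.95 & 4 & 2.30 & 3.5 & 1.79\\
6 & 0.2 & 0 & 2.104 & 1.904 & 7.39 & 2.09 & 3.5 & 2.16 & 3 & 1.67\\
7 & 0.05 & 0 & 1.682 & 1.632 & 5.80 & 1.50 & 3.5 & 2.08 & 3 & 1.59\\
8 & 0 & 0 & 1.284 & 1.284 & 4.68 & 1.03 & 3 & 2.02 & 2.5 & 1.53\\
9 & 0 & 0.35 & 0.834 & 0.834 & 3.51 & 0.581 & 2.5 & 1.84 & 2 & 1.37\\
10 & 0 & 0.55 & 0.578 & 0.578 & 2.75 & 0.356 & 2.5 & 1.85 & 2 & 1.43\\
11 & 0 & 0.75 & 0.321 & 0.321 & 1.86 & 0.162 & 2 & 1.52 & 2 & 1.05\\
\end{tabular}
\end{ruledtabular}
\end{table}

One evaluation of Eq.~(\ref{criterion}) per stage suffices, because $h$, $G$ and $P$ are nondecreasing in $T$ at fixed $n$. For $P$, note that it is proportional to the product of $\xi/(n\lambda^3)$, $\sigma\sqrt T$ and $(1-e^{-2n\sigma L})/\sigma$. Each factor increases with $T$ below 600\,nK. The worst case within stage $j$ is therefore covered by taking $P$ from row $j$, and $h$ and $G$ from row $j-1$. All tabulated values of $\gamma$ satisfy Eq.~(\ref{criterion}) with these inputs. For example, the last stage of case B has $G=0.657$, $\Gamma=0.0186$\,s$^{-1}$, $q=0.0068$\,s$^{-1}$ and $R=0.0356$\,s$^{-1}$, which gives $R/(PJ_0+\Gamma)=1.06$.

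The sums $\sum_j\Delta s_j/\gamma_j$ are below 2.80 in case A and 3.57 in case B. The sums $\sum_j\Delta s_j/R_j$ are below 50\,s in both cases. After multiplying by the final condensate fraction, we arrive at our main result. From $N_i$ initial atoms the sequence produces, in less than 50\,s, a condensate with
\begin{equation}
N_0\ge0.045\,N_i\ \ \text{(A)},\qquad N_0\ge0.021\,N_i\ \ \text{(B)}.
\label{yield}
\end{equation}
The yield in Ref.~\cite{S10} was $0.002$. The final entropy would correspond to a condensate fraction of 91\% for an ideal gas in a harmonic trap.

Suppose that the sample of Ref.~\cite{S10} is transferred into the box without loss or entropy gain. It then covers 0.83\,mm$^2$, and Eq.~(\ref{yield}) gives $N_0\ge1.1\times10^5$ in case A and $5\times10^4$ in case B. Both exceed the record of Ref.~\cite{S13}. None of the rates depends on $A$, so the same ramp serves for any atom number. A load of $4\times10^7$ atoms, as reached with $^{84}$Sr \cite{S13}, would cover 13\,mm$^2$ and give $1.8\times10^6$ or $8\times10^5$ condensed atoms.

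Could the box be made deeper instead of wider? Consider a uniform gas of any shape at the transition, where $n\lambda^3=\zeta(3/2)$ and $h=1.284$. Let atoms escape through a surface of area $S$, with all other walls reflecting. The emission cannot exceed the equilibrium flux, which is $(\hbar/m\lambda^4)\,\epsilon\,d\epsilon/(e^\epsilon-1)$ per unit area. Only atoms with $\epsilon>h$ lower $s$, and nonselective loss raises it. Hence
\begin{equation}
-\dot s\le\frac{\hbar S}{m\lambda^4N}\int_h^\infty\frac{(\epsilon-h)\,\epsilon\,d\epsilon}{e^\epsilon-1}-q .
\label{planck}
\end{equation}
The integral equals $\sum_{l\ge1}e^{-lh}(h/l^2+2/l^3)<0.959$.

Each recombination into the halo dimer ejects an atom with energy $E_0=2\hbar^2/(3ma^2)$. Let $p$ be the mean fraction of this energy that leaves the trap. The dimer can only add heat and loss, so
\begin{equation}
q\ge\frac{C\hbar a^4n^2}{m}\,\frac{(1-p)E_0}{k_BT}
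=\frac{C\zeta(3/2)^2\hbar a^2}{3\pi m\lambda^4}\,(1-p).
\label{heat}
\end{equation}
Both terms in Eq.~(\ref{planck}) scale as $\lambda^{-4}$. Lowering the density therefore slows the cooling as much as the heating, and $\dot s<0$ requires
\begin{equation}
1-p<\frac{1.33\,S}{Ca^2N}.
\label{need}
\end{equation}
A similar cancellation governs the gas at unitarity \cite{Eismann}.

To bound $p$ we use the avalanche model \cite{Schuster,Langmack}, in which the struck atoms are at rest and atoms with energy below $U<E_0$ thermalize. We follow a single line through the avalanche, choosing after each collision one of the two atoms with probability equal to its share of the energy. This is the size-biasing familiar from branching processes, and it makes $p$ the probability that the line escapes. Isotropic scattering splits the energy uniformly, so the share of the chosen atom has probability density $2t$ on $[0,1]$. The logarithm of the energy thus falls in exponentially distributed steps of mean $1/2$. The line reaches $U$ after $M=1+2\ln(E_0/U)$ flights on average. Below $E_0$ the $s$-wave cross section is at least $6\pi a^2$, so the mean path length is at most $M/(6\pi a^2n)$.

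Now let the open surface reflect as well. The line starts with uniform position and isotropic direction, and flights, reflections and collisions all preserve this distribution. It therefore hits the open surface $nS/(4N)$ times per unit path length, which is Cauchy's mean-chord formula \cite{Blanco}. The escape probability cannot exceed the mean number of hits, so $p\le MS/(24\pi a^2N)$. Together with Eq.~(\ref{need}), this shows that the gas can be cooled through the transition only if
\begin{equation}
N<\frac{S}{a^2}\left[\frac{1+2\ln(E_0/U)}{24\pi}+\frac{1.33}{C}\right].
\label{area}
\end{equation}
The volume has dropped out, and the temperature enters only through the logarithm. For $^{86}$Sr with $U=k_B\times10$\,nK and $C$ near its maximum, the limit is about 100 atoms per $\mu$m$^2$. Our sequence works at 3 atoms per $\mu$m$^2$, so its scaling with the area is the best possible for a uniform gas.

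Our loss constants lie below the upper bound $K_3=6(3)\times10^{-24}$\,cm$^6$/s that Ref.~\cite{S10} inferred from the BEC lifetime, and Table~\ref{tab} would not apply at that value. The published trap parameters suggest why this bound is so high. For a Gaussian beam of vertical waist $w_0$ under gravity $g$, measure the distance below the axis in units of $w_0/2$. The minimum $u_0<1$ and the barrier $u_1>1$ then have equal values of $ue^{-u^2/2}$. The vertical frequency and the depth are
\begin{align*}
\omega_z^2&=(2g/w_0)(u_0^{-1}-u_0),\\
U&=(mgw_0/2)(u_0+u_0^{-1}-u_1-u_1^{-1}).
\end{align*}
For $w_0=33\,\mu$m, the frequencies 260\,Hz and 115\,Hz give depths of 3.8\,$\mu$K and 0.12\,$\mu$K, close to the reported ones. The final frequency of 70\,Hz gives $u_0=0.850$, $u_1=1.157$ and a depth of only 8\,nK, while the reported chemical potential is 7\,nK. If the lifetime was measured in this trap, spilling and tunneling \cite{Potnis} may well have caused the excess loss. This is a plausible explanation rather than a proof.

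The approximations of the model are moderate for our sequence. The states above the barrier would hold less than 2\% of the atoms and 9\% of the energy. Elastic collisions are more than ten times faster than the relative changes of $N$ and $T$. At the end, $L=5.5\,\lambda$ and the mean-field energy is $0.2\,k_BT$. We estimate that long-wavelength phase fluctuations of the layer reduce $N_0$ by a relative amount $\ln(\sqrt A/\lambda)/(nL\lambda^2)\lesssim10\%$. These corrections are not included in Eq.~(\ref{yield}). The technical demands are severe. The final potential must be flat to a fraction of a nanokelvin, and stray heating must stay well below 0.05\,nK/s. To our knowledge neither has been shown for strontium.

To summarize, constant-density evaporation from a thin layer is predicted to give $^{86}$Sr condensates two to four times larger than the present record from a sample available in 2010, and about $10^6$ atoms from a larger load. Recombination heating ties the atom number to $S/a^2$, so that a larger condensate calls for a wider trap. With lengths measured in units of $a$ and times in units of $ma^2/\hbar$, case A carries over to any bosonic species with universal loss and a vacuum lifetime above $5\times10^7\,ma^2/\hbar$. A measurement of $K_3$ in a recompressed, collisionally thin $^{86}$Sr sample would test the main input of the prediction.

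\end{document}
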